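\documentclass[aps,prl,onecolumn,amsfonts,amsmath]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Reach and limits of critical Casimir levitation by shape deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two periodic boundaries of a 2D critical medium can be held in stable equilibrium by their shape alone. This was known for $1/24<h/c<1/16$, where $c$ is the conformal charge and $h$ the dimension of the boundary changing operator. Levitation across a separating line is shown here to be possible throughout $1/24<h/c<1/10$, and reversal of the force throughout $0<h/c<1/10$. Levitation thereby extends to the three-state Potts model and to every diagonal unitary minimal model except the Ising model. Exact formulae for the force and its gradient give limits that hold for all shapes. Stable equilibria exist if and only if $h/c>1/24$, profiles without overhangs repel for $h/c\ge1/16$, and boundaries separated by a line repel for $h/c\ge1/8$. In particular, no choice of shapes gives levitation in the Ising model.
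\end{abstract}

\maketitle

A fluctuating medium exerts forces on the bodies that confine it. The best known cases are the vacuum forces of quantum electrodynamics (QED)~\cite{Casimir} and the thermal forces in a fluid near its critical point~\cite{Fisher,Hertlein}. Their sign is normally set by the materials or the boundary conditions. A colloid in a near-critical mixture can be levitated, for instance, by chemically patterning the wall beneath it~\cite{Troendle}.

It is much harder to gain the same control from geometry. Mirror images attract~\cite{Mirror}, and in QED the sign of the Laplacian of the energy excludes stable equilibrium for ordinary materials in vacuum~\cite{Rahi}. Interlocking bodies can appear to repel even though their neighboring surfaces attract~\cite{Zipper}. Levin {\it et al.}\ therefore required that a plane separate the two bodies, and found a repulsive, though unstable, arrangement of this kind~\cite{Levin}.

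In two dimensions (2D), conformal field theory (CFT) determines the critical force for arbitrary shapes~\cite{BEK13,BEK}. For periodic boundaries the medium enters through its conformal charge $c$ and the dimension $h$ of the boundary changing operator. Flat boundaries attract for $h/c<1/24$ and repel for $h/c>1/24$. Bimonte, Emig and Kardar~\cite{BEK} found that arrays of wedges reverse this repulsion, and that truncated wedges have a stable point, if
\be\label{old}
1/24<h/c<1/16 .
\ee
(Their parameter $\tilde\eta$ is $2h$.) This window contains the tricritical Ising model, but not the Ising or three-state Potts models. Later work treated needles~\cite{Needles}, the sign of the force at large distances~\cite{Rajabpour}, and reversals caused by inhomogeneous boundary conditions~\cite{Dubail,Burkhardt}. To our knowledge Eq.~\eqref{old} has remained the only known window for levitation with homogeneous boundaries, and Ref.~\cite{Dubail} lists the conditions for a sign change with general shapes as an open problem.

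Here we enlarge the window and bound it from both sides. We call two boundaries {\it separated} if a horizontal line runs between them. A {\it trap} is a closed disk of rigid displacements of one boundary, free of collisions, on whose rim the force points strictly inward. The free energy then takes its minimum over the disk in the interior. {\it Levitation} means a trap in which the boundaries stay separated. For $c>0$ and $h\ge0$ we prove the following.
\begin{enumerate}
\item[(i)] Levitation is possible for every $1/24<h/c<1/10$.
\item[(ii)] For every $0<h/c<1/10$, some separated boundaries attract and others repel.
\item[(iii)] Traps exist for suitable shapes, possibly interlocking, if and only if $h/c>1/24$.
\item[(iv)] Separated boundaries of any shape repel if $h/c\ge1/8$, and attract if $h=0$.
\item[(v)] Boundaries that are graphs of height functions repel if $h/c\ge1/16$.
\end{enumerate}
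By (v), the upper end of Eq.~\eqref{old} is optimal for the kind of profile used in Ref.~\cite{BEK}, and overhangs are needed to pass it. For separated boundaries the range $1/10\le h/c<1/8$ is left undecided.

Let the medium lie between two disjoint, smooth, simple curves, $S_1$ above and $S_2$ below, both of period $\lambda$ in $x$. Let $w(z)=u+iv$ map it conformally onto the strip $0<v<\pi$, with $v=0$ on $S_2$ and $w(z+\lambda)=w(z)+P$, $P>0$. Thus $v$ is an electrostatic potential, and with $\bE=\nabla v$ we have $w'=E_y+iE_x$. We displace $S_1$ by $\ba$ and write ${\cal F}(\ba)$ for the free energy per period in units of $k_BT_c$. The force $\bff=-\nabla{\cal F}$ on $S_1$ is~\cite{BEK}
\be\label{force}
f_y+if_x=\frac1\pi\int_\Gamma T(z)\,dz,\qquad
T=\Big(h-\frac c{24}\Big)w'^2+\frac c{12}\{w,z\},
\ee
where $\{w,z\}$ is the Schwarzian derivative and $\Gamma$ runs through the medium from some $z_0$ to $z_0+\lambda$. Repulsion means $f_y>0$. Equation~\eqref{force} is our only physical input. At distance $\rho$ from the boundaries, the Schwarz lemma gives $|w'|\le2/\rho$, and the Kraus--Nehari bound for univalent maps gives $|\{w,z\}|\le6/\rho^2$~\cite{Books}. Hence
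\be\label{bound}
|T|\le C/\rho^2 ,
\ee
with $C$ depending only on $h$ and $c$.

We first rewrite the force as a sum over pairs of boundary points. Let $z(w)$ be the inverse map, and let dots denote derivatives with respect to $w$. We have $\{w,z\}=-\{z,w\}/\dot z^2$, and integration by parts over a period gives $\int\ddot z^2\dot z^{-3}dw=\frac12\int\dddot z\,\dot z^{-2}dw$. Therefore
\be\label{AB}
\pi(f_y+if_x)=\Big(h-\frac c{24}\Big)A-\frac c{48}B,\qquad
A=\int\frac{dw}{\dot z},\quad B=\int\frac{\dddot z}{\dot z^2}\,dw .
\ee
For $|{\rm Im}\,s|\le\pi$ and $s\neq0$ define
\be
\Phi(s)=\int\frac{dw}{z(w+s)-z(w)} .
\ee
The integral covers one period of any horizontal line on which $w$ and $w+s$ both lie in the closed strip. Since $z$ is injective and the integrand is periodic, the choice of line is immaterial. So $\Phi$ is odd, analytic for $|{\rm Im}\,s|<\pi$ except at $s=0$, and continuous up to the edges. It is $O(1/s)$ at infinity because $z-\lambda w/P$ is bounded. Shifting $w$ by $-s/2$ and expanding gives $\Phi=A/s-Bs/24+O(s^3)$. The even function
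\be
M(s)=h+\frac{c}{8\sinh^2(s/2)}=\frac c{2s^2}+h-\frac c{24}+O(s^2)
\ee
is chosen so that the residue of $M\Phi$ at $s=0$ equals the right side of Eq.~\eqref{AB}. Now integrate $M\Phi$ around the rectangle $|{\rm Re}\,s|\le R$, $|{\rm Im}\,s|\le\pi$, and let $R\to\infty$. The vertical sides drop out and the horizontal sides contribute equally, so the residue is $(i/\pi)\int du\,(M\Phi)(u+i\pi)$. On this line $w$ belongs to $S_2$ and $w+s$ to $S_1$. With $\br_j$ the point of $S_j$ that has coordinate $u_j$, we obtain
\be\label{pair}
\bff=\frac1{\pi^2}\int_0^P\!du_2\int_{-\infty}^\infty\!du_1
\Big[h-\frac c8\sech^2\frac{u_1-u_2}2\Big]\frac{\br_1-\br_2}{|\br_1-\br_2|^2}.
\ee
The $x$ component is understood with a symmetric cutoff on $u_1-u_2$, and the $y$ component converges absolutely. For separated boundaries $y_1>y_2$ for every pair. The bracket is positive for $u_1\ne u_2$ if $h\ge c/8$, and it is negative if $h=0$. This proves (iv).

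Stability is decided by the gradient of the force. A small change $w\to w+\xi(w)$ of the map produces
\be\label{dT}
\delta T=w'^2\Big[2\Big(h-\frac c{24}\Big)\dot\xi+\frac c{12}\dddot\xi\Big].
\ee
Let $\bE_j(u_j)$ be the field on $S_j$. When $S_1$ moves by $\delta\ba$, the boundary values of $v$ are preserved if ${\rm Im}\,\xi=-\delta\ba\cdot\bE_1$ at $v=\pi$ and ${\rm Im}\,\xi=0$ at $v=0$. A boundary mode $e^{iku}$ extends harmonically as $e^{iku}\sinh kv/\sinh\pi k$. The function $\sigma(u)=\sech^2(u/2)$ has Fourier transform $4\pi k/\sinh\pi k$, so on $S_2$
\be
\dot\xi(u_2)=\partial_v\,{\rm Im}\,\xi=-\frac1{4\pi}\int du_1\,\sigma(u_1-u_2)\,\delta\ba\cdot\bE_1(u_1).
\ee
We insert this into Eq.~\eqref{dT}, move $\Gamma$ onto $S_2$, and use $\sigma''=\sigma-\frac32\sigma^2$. The result is
\begin{align}
\frac{\partial^2{\cal F}}{\partial a_i\partial a_j}&=\frac1{2\pi^2}\int_0^P\!du_2\int_{-\infty}^\infty\!du_1\,K(u_1-u_2)\,E_{1i}(u_1)E_{2j}(u_2),\label{hess}\\
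K&=\Big(h-\frac c{24}\Big)\sigma+\frac c{24}\sigma''=\sigma\Big(h-\frac c{16}\sigma\Big).\label{K}
\end{align}
Up to normalization, $K$ is the familiar stress tensor correlator across a strip~\cite{DMS}. Its two forms in Eq.~\eqref{K} yield two thresholds.

The second form shows that $K>0$ for $u\neq0$ if $h\ge c/16$. If both boundaries are graphs, the field is normal to each and points upward, so $E_{1y},E_{2y}>0$. Then $f_y$ decreases strictly as $S_1$ is raised. It tends to zero by Eq.~\eqref{bound}, and so it is positive at every distance. This proves (v).

The first form gives the Laplacian, whose sign we examine in the spirit of Ref.~\cite{Rahi}. Expand $w'=\sum_ke_k\,e^{ik(w-i\pi/2)}$ with $k\in2\pi{\mathbb Z}/P$. The mode $k$ carries a factor $e^{-\pi k/2}$ on $S_1$ and $e^{\pi k/2}$ on $S_2$. These factors cancel when we insert $\bE_1\cdot\bE_2={\rm Re}\,(w_1'\overline{w_2'})$ into the trace of Eq.~\eqref{hess}, which leaves
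\be\label{lap}
\nabla^2{\cal F}=\frac{2P}\pi\sum_k|e_k|^2\,\frac k{\sinh\pi k}\Big[h-\frac c{24}(1+k^2)\Big].
\ee
For $h\le c/24$ no term is positive. Then ${\cal F}$ has no strict local minimum, and the divergence theorem excludes a trap. This Earnshaw theorem is the ``only if'' part of (iii).

To construct traps we assemble boundaries from solvable pieces. A {\it contact} consists of two disjoint horizontal half-lines pointing in opposite directions, one assigned to $S_1$ and one to $S_2$. One of them may carry a bump. The potential $v$ of a contact is the bounded harmonic function equal to $\pi$ on the first piece and $0$ on the second. Its force $\bg(\ba)$ is given by Eq.~\eqref{force}, with $\Gamma$ passing through the gap and out to $\pm i\infty$, keeping $S_1$ on its left. The integral converges by Eq.~\eqref{bound}. Dilating a contact by $N$ turns its force into $\bg(\ba/N)/N$.

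Given $n$ contacts, place them at $x=4L,8L,\dots,4nL$ and repeat the pattern periodically. Cut each half-line at distance $L$ from the center of its contact. Join the cut end by a vertical stem to a ceiling at $y=L$ if it belongs to $S_1$, and to a floor at $y=-L$ if it belongs to $S_2$. The force on the resulting boundary obeys
\be\label{add}
\lim_{L\to\infty}\bff(\ba)=\sum_{j=1}^n\bg_j(\ba),
\ee
uniformly on compact sets of collision-free displacements.

To prove Eq.~\eqref{add}, take any sequence $L\to\infty$, $\ba_L\to\ba$. In coordinates centered on one contact, the potentials are harmonic and lie between $0$ and $\pi$, so a subsequence converges locally uniformly with all derivatives. By Beurling's estimate~\cite{Books}, harmonic measure at distance $\rho$ from a connected boundary of size at least $r$ gives weight $O(\sqrt{\rho/r})$ to points farther away than $r$. The limit therefore retains the boundary values. The bounded solution is unique, so the limit is the potential of the contact, and $T$ converges locally uniformly. Now let $\Gamma$ pass through each gap and run vertically to $y=\pm L/2$. Link consecutive contacts by horizontal and vertical segments that stay at least $L/3$ from both boundaries. By Eq.~\eqref{bound}, the part of $\Gamma$ farther than $R$ from all centers contributes $O(n/R)+O(n/L)$. Letting $L\to\infty$ and then $R\to\infty$ gives Eq.~\eqref{add}.

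The same compactness argument shows that $\bg$ is continuous in $\ba$. It also shows that $\bff$ changes arbitrarily little when plates and stems are given a small thickness and rounded corners. Strict inequalities for the force therefore survive the passage to smooth boundaries. Conversely, the absence of traps carries over from smooth to polygonal shapes.

The first contact we need is a perturbation of the collinear half-lines $S_1=[1,\infty)$ and $S_2=(-\infty,-1]$. As in the coplanar arrangement of Ref.~\cite{Levin}, their normal force vanishes by symmetry, so a small feature decides its sign. For $0<{\rm Im}\,\omega<\pi$ and $b>0$, set
\be
z=-\cosh\omega,\qquad w=\omega+\epsilon\tanh\frac{\omega+b}2 .
\ee
The potential ${\rm Im}\,w$ keeps its values on both half-lines. For small $\epsilon>0$ it exceeds $\pi$ only in an approximate half-disk of radius $\sqrt{2\epsilon}$ around $\omega=-b+i\pi$. Removing that region, we have the exact map for a small bump on the {\it upper} face of $S_1$ at $x=\cosh b$.

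We apply Eq.~\eqref{dT} on the contour ${\rm Im}\,\omega=\pi/2$, where $dz=-\sinh\omega\,d\omega$ and the expansion in $\epsilon$ is uniform. Derivatives of $\xi$ can be traded for derivatives in $b$. Lowering the contour to the real axis, where the pole at $\omega=0$ gives a purely imaginary term, we find
\be
{\rm Re}\int\tanh\frac{\omega+b}2\,\frac{d\omega}{\sinh\omega}
=\int_0^\infty\frac{2\,du}{\cosh u+\cosh b}=\frac{2b}{\sinh b}.
\ee
Hence $g_y=\epsilon J(b)/\pi+O(\epsilon^2)$, with
\be\label{J}
J(b)=-\Big[4\Big(h-\frac c{24}\Big)\partial_b+\frac c6\,\partial_b^3\Big]\frac b{\sinh b}
=\begin{cases}
\frac43\big(h-\frac c{10}\big)b+O(b^3), & b\to0,\\[4pt]
\big[8hb+O(1)\big]e^{-b}, & b\to\infty.
\end{cases}
\ee
The first line follows from $b/\sinh b=1-b^2/6+7b^4/360-\cdots$. A bump close to the tip thus causes attraction whenever $h<c/10$, and a distant bump causes repulsion whenever $h>0$.

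We fix $b$, then $\epsilon$, and then raise $S_1$ and lower $S_2$ slightly. The sign of $g_y$ persists, and the line $y=0$ now separates the two pieces. Equation~\eqref{add} with $n=1$ proves (ii). At large distances the force has the sign of $h-c/24$~\cite{BEK}. Choosing the opposite sign in Eq.~\eqref{J} gives, for $h\ne c/24$, a single pair of boundaries whose force reverses as they are pulled apart.

The second contact supplies the restoring force. It consists of two bare half-lines, a geometry closely related to the needles of Ref.~\cite{Needles}. Let $S_1$ point to the right, with its tip at $(X,Y)$ relative to the tip of $S_2$, and $Y>0$. The Schwarz--Christoffel map is
\be
z=\beta w-\alpha\cosh w,\qquad \beta=\frac Y\pi=\alpha\sinh\tau,\qquad X=\frac{2Y}\pi(\coth\tau-\tau).
\ee
The tips are at $w=\tau$ and $w=-\tau+i\pi$, and large $\tau$ means a long overlap. Equation~\eqref{AB} still holds, because $\ddot z/\dot z^2$ vanishes at both ends of the strip. A primitive of $1/\dot z$ is $(\alpha\cosh\tau)^{-1}\ln[\cosh\frac{w+\tau}2/\sinh\frac{w-\tau}2]$. Also $\dddot z=\dot z-\beta$, so $B=A+\beta\,\partial_\beta A$ at fixed $\alpha$. With $t=\tanh\tau$ this gives
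\be
A=\frac t\beta(2\tau+i\pi),\qquad B=\frac t\beta\big[(2\tau+i\pi)(1-t^2)+2t\big],
\ee
and therefore
\be
g_x=\frac{\pi Q}Y,\qquad g_y=\frac1Y\Big(2\tau Q-\frac c{24}t^2\Big),\qquad
Q=\Big(h-\frac c{16}\Big)t+\frac c{48}t^3 .
\ee
For $\tau\to0$ we recover the force $2(h-c/16)/X$ between sharp wedges in Ref.~\cite{BEK}. For $\tau\to\infty$ we recover the proximity force $\pi(h-c/24)|X|/Y^2$. Using $\partial_X\tau=-\pi t^2/2Y$ and $\partial_Y\tau=t(1-\tau t)/Y$, we obtain
\be
\partial_Xg_x=-\frac{\pi^2t^2(1-t^2)}{2Y^2}\Big[h-\frac c{16}(1-t^2)\Big],\qquad
\partial_Yg_y=-\frac{4\tau(h-c/24)+O(1)}{Y^2},
\ee
the last for $\tau\to\infty$. So for any $h>c/24$ we can fix $\tau$ large enough that $g_y>0$, $\partial_Xg_x<0$ and $\partial_Yg_y<0$.

Place these half-lines at $y=\pm Y/2$ and add the mirror contact obtained by $x\to-x$. The lateral force and the mixed derivatives cancel at $\ba=0$. The force $\bG$ of the pair thus has $\bG(0)=(0,\phi)$ with $\phi>0$, and a negative definite, diagonal Jacobian. Consequently there is a disk $D$ around $\ba=0$, of radius less than $Y/2$, with
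\be\label{rim}
\ba\cdot[\bG(\ba)-\bG(0)]<0\quad\text{on the rim of }D.
\ee
It remains to cancel the load $\bG(0)$. If interlocking is allowed, we add the images of both contacts under $y\to-y$. This cancels the load and doubles the Jacobian, so Eq.~\eqref{add} gives a trap for every $h>c/24$. This completes (iii).

For levitation we cancel the load with bumps instead. Let $c/24<h<c/10$. Take an attractive, separated bump contact together with its image under $x\to-x$, and call their total force $\bH$. After a dilation we may assume $\bH(0)=(0,-\phi)$. Now use $N$ copies of this pair, each dilated by a further factor $N$. Together they exert the force $\bH(\ba/N)$, which tends to the constant $-\bG(0)$ uniformly on $D$. They therefore carry the load while adding no stiffness in the limit. By Eq.~\eqref{rim}, the sum
\be
\bG(\ba)+\bH(\ba/N)
\ee
points strictly inward on the rim of $D$ once $N$ is large. For large $N$ the line $y=0$ also separates every contact for all $\ba\in D$. We fix such an $N$, take $L$ large in Eq.~\eqref{add} with $n=2N+2$, and smooth the boundaries. The disk $D$ is then a trap for separated periodic boundaries, which proves (i).

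We now ask which critical systems lie in the enlarged window. The diagonal unitary minimal models have $c=1-6/[m(m+1)]$ with $m\ge3$. Every weight of the Kac table occurs as $h$ for some pair of boundary states~\cite{Cardy}. The weights $h_{p,p}$, $1\le p\le m-1$, give
\be
\frac{h_{p,p}}c=\frac{p^2-1}{4(m+3)(m-2)} .
\ee
For $m=4,5,6$ the choices $p=2,3,3$ give $3/56$, $1/12$ and $1/18$, all in the window. For $m\ge7$ the ratio is below $1/24$ at $p=3$ and above it at $p=m-1$. From $p=3$ onward, each step in $p$ multiplies it by at most $15/8$. The first value above $1/24$ is thus at most $5/64<1/10$. Levitation is therefore possible for every $m\ge4$, including $m=5$ and $m=7$, where Eq.~\eqref{old} fails. The Ising model, $m=3$, has only $h/c=0$, $1/8$ and $1$. By (iv), no separated shapes can reverse its force.

The three-state Potts model has $c=4/5$ and lowest weights $h=0$, $1/40$, $1/15$, or $h\ge1/8$~\cite{Cardy,AOS}. None of these falls in the undecided range, so the classification is complete. Denote the spin states by $\mathsf{A}$, $\mathsf{B}$, $\mathsf{C}$, and write $\mathsf{AB}$ for the mixed condition that forbids $\mathsf{C}$. Levitation is possible exactly when $h=1/15$, that is $h/c=1/12$. This includes the pairs
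\begin{enumerate}
\item (fixed $\mathsf{A}$, mixed $\mathsf{AB}$),
\item (mixed $\mathsf{AB}$, mixed $\mathsf{AC}$).
\end{enumerate}
The pair (free, mixed) has $h/c=1/32$. Its attraction can be reversed by shape, but it admits no trap. For all other values of $h$ the sign across a separating line is fixed. The fixed condition is stable under renormalization, and the one relevant perturbation of the mixed condition is forbidden by the symmetry between its two states~\cite{AOS}. The first pair is thus a natural candidate for a lattice test. Unlike the tricritical Ising pairs of Ref.~\cite{BEK}, it needs no tuning of a surface parameter beyond that symmetry.

The shapes used here establish existence and have not been optimized. They involve widely different length scales, and their stability is local and refers to rigid translations. The exact upper threshold for levitation lies between $h/c=1/10$ and $1/8$. We expect it to be $1/10$, but have no proof. By Eq.~\eqref{pair}, that value is equivalent to a geometric inequality: for all separated boundaries, the mean of $\sech^2[(u_1-u_2)/2]$ with weight $(y_1-y_2)/|\br_1-\br_2|^2$ is at most $4/5$. The first minimal model affected is $m=6$, where $h=5/56$ gives $h/c=5/48$.

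\end{document}
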